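\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\rs}{\widehat{\mathbb C}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Blowing up an arc]{Blowing up an arc: a short proof of the Pilgrim--Tan theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pilgrim and Tan Lei gave two conditions under which the branched covering obtained from a postcritically finite rational map by blowing up an arc is again equivalent to a rational map. We derive both theorems from Thurston's characterization by elementary counting. An irreducible obstruction which crosses the image of the arc is a Levy cycle, since otherwise its iterated preimages would be too numerous. A Levy cycle avoids the inserted disc, since otherwise an integer attached to its curves would drop on going round the cycle. The proof needs no decomposition of arc systems and, for polynomials, no spider and no theory of external rays.
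\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon S^2\to S^2$ be an orientation-preserving branched covering with critical set $C(f)$. Its \emph{postcritical set} is $P(f)=\bigcup_{k\ge1}f^k(C(f))$. When this set is finite, Thurston's theorem \cite{DH} says that, apart from one exceptional family, $f$ is equivalent to a rational map exactly when no system of curves forms an \emph{obstruction}.

\medskip
\noindent\textbf{Convention:} Every branched covering below has finite postcritical set and degree at least two.
\medskip

Pilgrim and Tan Lei \cite{PT} introduced the following surgery. Take a rational map $f$ and an arc $\alpha$ on which it is injective. Slit the sphere along $\alpha$ and fill the slit with a disc $D$. Keep the old map outside $D$, and let $D$ cover the complement of $f(\alpha)$ exactly $n$ times. The result $g$ is called \emph{$f$ blown up $n$ times along $\alpha$}.

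Their two main theorems assert that $g$ is equivalent to a rational map if $f(\alpha)$ is made of arcs with suitable finite orbits up to isotopy (Theorem A), or if $f$ is a polynomial and $\alpha$ lies in a generalized Hubbard tree (Theorem B). Precise statements are in \S\ref{ss:statements}. We give a shorter proof of both.

As in \cite{PT}, the aim is to show that an obstruction for $g$ stays out of $D$, and so obstructs $f$. The original proof splits invariant arc systems into irreducible pieces. It applies to these a structure theorem, \emph{Arcs intersecting obstructions}, for $g$ and its iterates, and then treats periodic and strictly preperiodic arcs in turn. For Theorem B it also builds an invariant spider out of internal and external rays, using local connectivity and landing theorems, and studies how the preimage of the spider cuts up $D$.

The central idea here is to reduce to Levy cycles first. This takes very little: one curve of the obstruction need only cross, for every $k$, a $k$-th lift of an arc from a fixed finite list (Lemma \ref{lem:levy}). The list need not be invariant, so for polynomials arbitrary arcs to infinity in the complement of the tree will do. Once the obstruction is a Levy cycle, each theorem follows from one chain of inequalities whose two ends agree. For Theorem A we count crossings with all the given arcs at once. For Theorem B we count \emph{visits} to the tree, allowing a curve to run along the tree during a visit. Collapsing $D$ can only merge visits, and this observation replaces the spider.

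Several ingredients have precedents. That an obstruction crossing periodic arcs is a Levy cycle is due to Shishikura and Tan \cite{ST} and to Pilgrim and Tan \cite{PT}. Park \cite{P} extended this to invariant graphs of entropy zero, and Lemma \ref{lem:levy} is an elementary form of the comparison of growth rates behind that extension. The sum in Lemma \ref{lem:spare} comes from the appendix of \cite{PT}, where it is applied to irreducible systems; the use of the flat metric in \S\ref{ss:A} is also from \cite{PT}. Intersection numbers that do not increase under lifting have been used by Kahn \cite{K} for Hubbard trees, and by Hlushchanka \cite{H} and Bonk, Hlushchanka and Iseli \cite{BHI} for blown-up maps. The number of visits is a variant of these, suited to an arc $\alpha$ which may pass through branch points of the tree.

\medskip
\noindent\textbf{Organization of the paper.}
\begin{itemize}
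\item \S\ref{s:blow} contains the definitions, the statements and the construction of $g$.
\item \S\ref{s:proofs} contains two counting lemmas and the proofs of Theorems A and B.
\item \S\ref{s:complements}, which is not needed for these proofs, recovers \emph{Arcs intersecting obstructions} from the two lemmas.
\end{itemize}

\medskip
\noindent\textbf{Example: the airplane} \cite[\S5]{PT}. Let $f(z)=z^2+a$, where $a\approx-1.7549$ is the real parameter for which $0$ has period three. The interval $T=[a,f(a)]$ is invariant, and $\alpha=[a,0]$ maps homeomorphically onto it, so Theorem B applies. In this case the proof uses only the interval $T$ and three vertical half-lines, starting at $a$, $0$ and $f(a)$.

\section{Blowing up an arc}\label{s:blow}

\S\S\ref{ss:marked}--\ref{ss:conditions} fix the setting, which is that of \cite{PT}. The theorems are stated in \S\ref{ss:statements}, and the map $g$ is defined in \S\ref{ss:def}.

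\subsection{Marked branched coverings}\label{ss:marked}

A \emph{marked branched covering} $(h,X)$ consists of a branched covering $h$ and a finite set $X\supset P(h)\cup h(X)$ of \emph{marked points}. It is \emph{equivalent} to $(h',X')$ if $\psi_0\circ h=h'\circ\psi_1$ for two orientation-preserving homeomorphisms $\psi_0,\psi_1$ which carry $X$ onto $X'$ and are isotopic relative to $X$. If $h$ is rational, $(h,X)$ is a \emph{marked rational map}.

\subsection{Arcs and curves}\label{ss:arcs}

An \emph{arc in $(S^2,X)$} is the image of a path whose endpoints are marked and whose interior is embedded in $S^2-X$. The two endpoints may coincide. A \emph{multicurve} is a nonempty finite set of disjoint, pairwise nonisotopic simple closed curves in $S^2-X$, each with at least two marked points on either side. We use the same letter for a multicurve and for the union of its curves. Isotopies are relative to $X$, homotopies of closed curves take place in $S^2-X$, and orientations of arcs and curves are ignored.

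An \emph{$h$-lift} of a simple closed curve is a component of its preimage. An \emph{$h$-lift} of an arc is the closure of a component of the preimage of its interior; $h$ is injective on that component. When we call such a lift isotopic to an arc in $(S^2,X)$, it is understood that its endpoints are marked. Since $h$ is a covering over $S^2-X$ and $h^{-1}(X)\supset X$, isotopies and homotopies lift.

For a curve $\gamma$ and an arc $\lambda$, let $\gamma\cdot\lambda$ be the least number of common points of representatives of their isotopy classes. Put $\Gamma\cdot\lambda=\sum_{\gamma\in\Gamma}\gamma\cdot\lambda$. We say that $\Gamma$ and $\lambda$ are in \emph{minimal position} if $\#(\Gamma\cap\lambda)=\Gamma\cdot\lambda$.

We use two standard facts \cite[\S1.2]{FM}. First, homotopic essential simple closed curves are isotopic. Second, given finitely many arcs with disjoint interiors, an ambient isotopy which removes innermost bigons puts any multicurve in minimal position with all of them. In the case of a single arc, the inverse isotopy lets us move the arc instead.

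\subsection{Conditions on the arc}\label{ss:conditions}

From now on $(f,X)$ is a marked rational map, and $\alpha\subset\rs$ is an embedded closed arc with endpoint set $e(\alpha)$. We assume the \emph{Blowing Up Conditions} of \cite{PT}:
\begin{enumerate}
\item $f$ is injective on $\alpha$;
\item $\alpha$ is a concatenation of arcs $\alpha_1,\dots,\alpha_L$ in $(S^2,f^{-1}(X))$;
\item $\Int(\alpha)=\alpha-e(\alpha)$ contains no marked point and no critical point.
\end{enumerate}
Write $\beta=f(\alpha)$ and $\beta_j=f(\alpha_j)$. The $\beta_j$ are pairwise nonisotopic arcs in $(S^2,X)$ with disjoint interiors.

\subsection{Statement of the theorems}\label{ss:statements}

Let $n\ge1$, and let $(g,X)$ be $(f,X)$ blown up $n$ times along $\alpha$.

\begin{thmA}
Suppose there is a finite set $\Lambda$ of arcs in $(S^2,X)$ such that
\begin{enumerate}
\item each $\beta_j$ is isotopic to an arc of $\Lambda$;
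\item each arc of $\Lambda$ is isotopic to an $f$-lift of an arc of $\Lambda$, this lift being either disjoint from $\Int(\alpha)$ or equal to $\alpha$.
\end{enumerate}
Then $(g,X)$ is equivalent to a marked rational map.
\end{thmA}

In \cite{PT} there is one system $\Lambda_j$ for each $j$, with lifts disjoint from $\Int(\alpha)$. That statement follows by taking $\Lambda=\bigcup_j\Lambda_j$.

\begin{cor}
The conclusion holds whenever $\alpha$ is an internal ray of $f$ with finite forward orbit.
\end{cor}

Indeed, take $\Lambda=\{f^k(\alpha):k\ge1\}$. Each of these rays is a lift of the next, and an internal ray other than $\alpha$ misses $\Int(\alpha)$.

\begin{thmB}
Suppose $f$ is a polynomial and $T\subset\C$ is a finite topological tree with $f(T)\subset T$ and $f(\alpha)\subset T$. Then $(g,X)$ is equivalent to a marked rational map.
\end{thmB}

In \cite{PT}, $T$ is a generalized Hubbard tree and $\alpha\subset T$, which is a special case.

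\subsection{Definition of the blown-up map}\label{ss:def}

Choose a Jordan domain $W\supset\Int(\alpha)$ with $e(\alpha)\subset\partial W$ and $\overline W\cap f^{-1}(X)\subset\alpha$. Then $W$ contains no marked point. Slit the sphere along $\alpha$, and pull the two lips apart by an isotopy supported in $W$. This exposes a closed disc $D\subset W\cup e(\alpha)$, bounded by two arcs $\alpha^+$ and $\alpha^-$ with endpoints $e(\alpha)$.

Closing the slit again defines a continuous \emph{collapsing map} $c\colon S^2\to S^2$. It is the identity off $W$. It maps $S^2-D$ homeomorphically onto $S^2-\alpha$, each of $\alpha^\pm$ homeomorphically onto $\alpha$, and $D-e(\alpha)$ onto $\Int(\alpha)$.

Set $g=f\circ c$ off $\Int(D)$. Extend $g$ over $D$ so that, in suitable oriented topological coordinates on $D$ and on the target, it is the map $z\mapsto z^{2n}$ of the closed upper half-plane, with $\beta=[0,\infty]$. The arguments below apply to every choice made in this construction.

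We have $g=f$ on $X$, and any new critical value is an endpoint of $\beta$, so $(g,X)$ is a marked branched covering. We record three properties of the construction.
\begin{itemize}
\item[(G1)] $g(D)=S^2$, and $D-e(\alpha)$ contains no marked point and no critical point of $g$. Each of $\alpha^\pm$ is a concatenation of $g$-lifts $\alpha_j^\pm$ of the arcs $\beta_j$.
\item[(G2)] Every closed curve $\delta$ in $S^2-X$ is homotopic to $c\circ\delta$, since $c$ only moves points within the unmarked disc $W$.
\item[(G3)] Suppose an arc in $(S^2,X)$ is an $f$-lift of $\lambda$, and either misses $\Int(\alpha)$ or equals $\alpha$. Then it is isotopic to a $g$-lift of $\lambda$. Opening the slit provides the isotopy; in the second case it ends at $\alpha^+$.
\end{itemize}

\section{Proofs of Theorems A and B}\label{s:proofs}

We recall Thurston's theorem in \S\ref{ss:thurston} and prove the counting lemmas in \S\ref{ss:lemmas}. Theorem A uses both lemmas. Theorem B uses only the first.

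\subsection{Thurston's characterization}\label{ss:thurston}

Let $(h,X)$ be a marked branched covering and $\Gamma$ a multicurve. Let $\wt\Gamma$ consist of those $h$-lifts of curves of $\Gamma$ which are isotopic to curves of $\Gamma$.

The \emph{diagram} of $\Gamma$ is the directed graph with vertex set $\Gamma$ and one arrow for each $\delta\in\wt\Gamma$. This arrow goes from the curve isotopic to $\delta$ to the curve $h(\delta)$, and has weight $1/\deg(h|\delta)$. The multicurve is an \emph{obstruction} if the weighted adjacency matrix has spectral radius at least $1$. It is \emph{irreducible} if the diagram is strongly connected. Every obstruction contains an irreducible one, since the spectral radius is attained on some strongly connected component.

Call $h$ \emph{exceptional} if its orbifold has signature $(2,2,2,2)$.

\begin{thm}[Thurston]\label{thm:thurston}
If $h$ is not exceptional, then $(h,X)$ is equivalent to a marked rational map if and only if it has no obstruction.
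\end{thm}

See \cite{DH}, and for the marked version \cite{BCT} and \cite[\S3.1]{CT}.

We need two facts about an exceptional map $h$ \cite[\S9]{DH}. First, $P(h)$ has four points, and $h^{-1}(P(h))$ is the disjoint union of $P(h)$ and $C(h)$. Second, if $h$ is rational, it multiplies lengths in the flat orbifold metric by $\sqrt{\deg h}$.

The first fact shows that a polynomial is never exceptional, since $\infty$ is both critical and postcritical. It also shows that \emph{$g$ is never exceptional}. Otherwise some point of $P(g)$ would not be an endpoint of $\beta$, and by (G1) it would have a preimage which is neither critical nor marked. So in both theorems it suffices to rule out irreducible obstructions for $g$.

\subsection{Two counting lemmas}\label{ss:lemmas}

Let $(h,X)$ be any marked branched covering. Call $\Gamma$ a \emph{pure Levy cycle} if its diagram is a single cycle and all weights equal $1$. In that case $\wt\Gamma$ is a multicurve isotopic to $\Gamma$, and $h\colon\wt\Gamma\to\Gamma$ is a homeomorphism.

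\begin{lemma}[Bounded crossing forces a Levy cycle]\label{lem:levy}
Let $\Gamma$ be an irreducible obstruction, let $\gamma_0\in\Gamma$, and let $\Lambda$ be a finite set of arcs in $(S^2,X)$. Suppose that for every $k\ge1$ some arc of $\Lambda$ has an $h^k$-lift $\mu_k$ with marked endpoints and $\gamma_0\cdot\mu_k>0$. Then $\Gamma$ is a pure Levy cycle.
\end{lemma}

\begin{proof}
Let $N_k(\gamma)$ be the number of components of $h^{-k}(\Gamma)$ isotopic to $\gamma$. After an isotopy, each arc of $\Lambda$ meets $\Gamma$ in at most $M<\infty$ points. As $h^k$ is injective on the interior of $\mu_k$, this arc meets $h^{-k}(\Gamma)$ in at most $M$ points. It meets every curve isotopic to $\gamma_0$, so $N_k(\gamma_0)\le M$ for all $k$.

On the other hand, lifting isotopies gives
\[
N_{k+1}(\gamma)\ \ge \sum_{\text{arrows }\gamma\to\gamma'}N_k(\gamma'),\qquad N_0(\gamma)=1.
\]
Hence $N_k(\gamma_0)$ is at least the number of directed paths of length $k$ starting at $\gamma_0$. If some vertex had two outgoing arrows this number would be unbounded, because by strong connectivity a path can return to that vertex as often as we like. So every vertex has exactly one outgoing arrow, and the diagram is a cycle. The spectral radius is then the geometric mean of the weights. It is at least $1$, so every weight equals $1$.
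\end{proof}

\begin{lemma}[Spare lifts are missed]\label{lem:spare}
Let $\Gamma'$ and $\Gamma$ be isotopic multicurves such that $h$ maps $\Gamma'$ homeomorphically onto $\Gamma$. Let $\Lambda$ be a finite set of pairwise nonisotopic arcs in $(S^2,X)$, each in minimal position with $\Gamma$. Suppose that for each $\lambda\in\Lambda$ we have chosen an arc $\lambda'$ which is isotopic to $\lambda$ and is an $h$-lift of an arc of $\Lambda$. Then $\Gamma'$ misses every $h$-lift of an arc of $\Lambda$ other than the chosen ones.
\end{lemma}

\begin{proof}
Let $\mu$ range over all lifts of all arcs of $\Lambda$. The arcs $\lambda'$ are distinct. Each point of $\Gamma\cap\lambda$ has exactly one preimage on $\Gamma'$, and this lies on exactly one lift of $\lambda$. Therefore
\[
\sum_\lambda\Gamma\cdot\lambda\ \le\ \sum_\lambda\#(\Gamma'\cap\lambda')\ \le\ \sum_\mu\#(\Gamma'\cap\mu)\ =\ \sum_\lambda\#(\Gamma\cap\lambda).
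\]
The two ends agree, so the lifts that were not chosen contribute nothing.
\end{proof}

\subsection{Proof of Theorem A}\label{ss:A}

First, $f$ is not exceptional. By the hypotheses, for every $k$ the arc $\beta_1$ is isotopic to an $f^k$-lift of one of finitely many fixed arcs, which we may take to be rectifiable. If $f$ were exceptional, the flat lengths of these lifts would tend to zero. But they all join the two distinct endpoints of $\beta_1$.

By (G3), the set $\Lambda$ has the following property:
\begin{itemize}
\item[$(*)$] each $\lambda\in\Lambda$ is isotopic to a $g$-lift $\lambda'$ of an arc of $\Lambda$.
\end{itemize}
This property depends only on isotopy classes. So we may assume that the arcs of $\Lambda$ are pairwise nonisotopic and include the $\beta_j$.

Suppose $\Gamma$ is an irreducible obstruction for $g$. Move $\Gamma$ into minimal position with all the $\beta_j$, and then move each remaining arc of $\Lambda$ into minimal position with $\Gamma$. We claim that $\wt\Gamma$ misses $\partial D$.

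This is clear if $\Gamma$ misses $\beta=g(\partial D)$. Otherwise $\gamma_0\cdot\beta_i>0$ for some $\gamma_0\in\Gamma$ and some $i$. Iterating $(*)$ shows that $\beta_i$ is isotopic to a $g^k$-lift of an arc of $\Lambda$ for every $k$. By Lemma \ref{lem:levy}, $\Gamma$ is a pure Levy cycle, so Lemma \ref{lem:spare} applies with $\Gamma'=\wt\Gamma$.

Fix $j$. We can choose the arcs $\lambda'$ so that none of them is $\alpha_j^+$. Indeed, if $\lambda'=\alpha_j^+$, then both endpoints of $\alpha_j^+$ are marked, so $\alpha_j^+=\alpha^+$ by (G1). We then replace it by $\alpha^-$, to which it is isotopic across $D$. Lemma \ref{lem:spare} now shows that $\wt\Gamma$ misses $\alpha_j^+$. By symmetry it misses $\alpha_j^-$, and the claim follows.

No curve of $\wt\Gamma$ lies in the unmarked disc $\Int(D)$, so $\wt\Gamma$ misses $D$. Off $D$, the map $c$ is injective and $g=f\circ c$. Thus $c$ carries the curves of $\wt\Gamma$ to distinct $f$-lifts with the same images and degrees and, by (G2), the same isotopy classes. The diagram of $\Gamma$ for $f$ therefore contains its diagram for $g$. So $\Gamma$ obstructs the rational map $f$, contrary to Theorem \ref{thm:thurston}. \qed

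\subsection{Proof of Theorem B}\label{ss:B}

The set $T_1=f^{-1}(T)$ is a finite graph containing $T\cup\alpha$. Each component of its complement maps onto the connected set $\rs-T$, and so contains the only pole $\infty$ of $f$. Hence $T_1$ does not separate the sphere, that is, it is a forest. Suppose $\Gamma$ is an irreducible obstruction for $g$.

\medskip
\noindent\textbf{Step 1: $\Gamma$ is a pure Levy cycle.}
For $x\in X-\{\infty\}$, a \emph{leg at $x$} is any arc in $(S^2,X)$ from $x$ to $\infty$ whose interior misses $T$. Legs exist because $T$ is a finite tree.

A leg at $f(x)$ has an $f$-lift starting at $x$. This lift ends at $\infty$ and its interior misses $T_1$. So it is a leg at $x$ which misses $\Int(\alpha)$, and (G3) applies to it. By induction, every leg at $f^k(x)$ has a $g^k$-lift isotopic to a leg at $x$.

Take $\gamma_0\in\Gamma$ and a marked point $x$ which $\gamma_0$ separates from $\infty$. Every leg at $x$ has positive intersection number with $\gamma_0$. So Lemma \ref{lem:levy} applies, with $\Lambda$ consisting of one leg at each point of $X-\{\infty\}$. We may therefore write $\Gamma=\{\gamma_i: i\in\Z/p\Z\}$, where $\gamma_{i+1}$ has a $g$-lift of degree one isotopic to $\gamma_i$.

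\medskip
\noindent\textbf{Step 2: counting visits.}
Let $\eta\colon S^1\to S^2-X$ be a loop, not necessarily simple, which is not null-homotopic. A \emph{visit} of $\eta$ to a closed set $K$ is a component of $\eta^{-1}(K)$. Let $v(\eta,K)$ be the number of visits.

If $K$ is a finite forest, then $\eta$ does not lie in $K$, so each visit is a point or a closed interval. When there are finitely many visits we can \emph{tighten $\eta$ in $K$}: on each visit, homotope $\eta$ within its own image, fixing the endpoints, to a constant or injective path. The visits to $K$ do not change.

Let $v_i<\infty$ be the least value of $v(\eta,T)$ among loops homotopic to $\gamma_i$. Fix $i$, and take a loop $\eta$ homotopic to $\gamma_{i+1}$, tight in $T$, with $v(\eta,T)=v_{i+1}$. Lifting the homotopy gives a loop $\delta$ homotopic to $\gamma_i$ with $g\circ\delta=\eta$. By (G2), $c\circ\delta$ is also homotopic to $\gamma_i$. We claim that
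\begin{equation}\label{eq:visits}
v_i\ \le\ v(c\circ\delta,\,T_1)\ =\ v(\delta,\,g^{-1}(T)\cup D)\ \le\ v(\delta,\,g^{-1}(T))\ =\ v_{i+1}.
\end{equation}

The equalities hold because $c^{-1}(T_1)=g^{-1}(T)\cup D$ and $g\circ\delta=\eta$.

For the second inequality, let $J$ be a visit of $\delta$ to $g^{-1}(T)\cup D$. By maximality of $J$, its endpoints are not sent into the open set $\Int(D)$. Since $\partial D\subset g^{-1}(T)$, they are sent into $g^{-1}(T)$. So $J$ contains a visit to $g^{-1}(T)$, and if it contains only one, that visit is all of $J$.

For the first inequality, tighten $c\circ\delta$ in $T_1$. An arc in the forest $T_1$ meets the subtree $T$ in a connected set, if at all. So each visit to $T_1$ then contains at most one visit to $T$. This proves \eqref{eq:visits}.

\medskip
\noindent\textbf{Step 3: going round the cycle.}
We have $v_0\le v_1\le\dots\le v_p=v_0$, so equality holds throughout \eqref{eq:visits}, for every $i$. Hence each visit $J$ as above is a single visit of $\eta$ to $T$.

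Suppose $\delta$ enters $\Int(D)$, and let $(s,t)$ be a component of $\delta^{-1}(\Int(D))$. Then $[s,t]$ lies in some $J$, so $\eta|[s,t]$ is a constant or injective path in $T$. Its endpoints lie on the arc $\beta\subset T$, so the whole path lies in $\beta-X$. Since $\delta(s)\in\partial D$, uniqueness of path lifting gives $\delta([s,t])\subset\partial D$, a contradiction.

Thus $\delta$ avoids $\Int(D)$, and $f\circ(c\circ\delta)=\eta$. Lift under $f$ a homotopy from $\eta$ back to $\gamma_{i+1}$, starting from $c\circ\delta$. We obtain an $f$-lift of $\gamma_{i+1}$ of degree one which is homotopic, hence isotopic, to $\gamma_i$. As this holds for every $i$, the multicurve $\Gamma$ obstructs the polynomial $f$, contrary to Theorem \ref{thm:thurston}. \qed

\section{Complements}\label{s:complements}

\subsection{Coverings which are not rational}

The rationality of $f$ served only to show that $f$ has no obstruction. Let $(f,X)$ be any marked branched covering which satisfies the hypotheses of Theorem A, or those of Theorem B with ``polynomial'' read as $f^{-1}(\infty)=\{\infty\}$. The same proofs show that every irreducible obstruction for $(g,X)$ is already an obstruction for $(f,X)$.

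\subsection{Arcs intersecting obstructions}

The structure theorem \cite[Theorem 3.2]{PT} has applications beyond blowing up, so we note that it too follows from the two lemmas. Define the diagram of a finite set of pairwise nonisotopic arcs as for curves, but without weights. Call the set \emph{irreducible} if its diagram is strongly connected and has at least one arrow.

\begin{prop}
Let $\Gamma$ be an irreducible obstruction for $(h,X)$, and let $\Lambda$ be an irreducible set of arcs, each in minimal position with $\Gamma$. For $k\ge1$, let $\Gamma_k$ consist of the $h^k$-lifts of curves of $\Gamma$ which are isotopic to curves of $\Gamma$, and define $\Lambda_k$ likewise. Then either $\Gamma$ misses $\Lambda$, in which case $h^{-k}(\Gamma)$ misses $h^{-k}(\Lambda)$ for all $k$, or both diagrams are cycles and for all $k$:
\begin{enumerate}
\item $\Gamma_k$ and $\Lambda_k$ contain exactly one isotopic copy of each member of $\Gamma$ and $\Lambda$ respectively, and $h^k\colon\Gamma_k\to\Gamma$ is a homeomorphism;
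\item $\Gamma_k$ misses the $h^k$-lifts of $\Lambda$ outside $\Lambda_k$, and $\Lambda_k$ misses the $h^k$-lifts of $\Gamma$ outside $\Gamma_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\Gamma$ meets $\Lambda$. If $\gamma$ meets $\lambda$, then any lifts isotopic to them meet, and so do the images of those lifts. By irreducibility, every member of either family meets the other family.

By Lemma \ref{lem:levy}, $\Gamma$ is a pure Levy cycle. Following it for $k$ steps gives a multicurve $\Gamma'\subset\Gamma_k$, isotopic to $\Gamma$, which $h^k$ maps homeomorphically onto $\Gamma$. For each $\lambda\in\Lambda$ choose an isotopic arc $\lambda'\in\Lambda_k$. By Lemma \ref{lem:spare} applied to $h^k$, the multicurve $\Gamma'$ misses all other $h^k$-lifts of $\Lambda$. Every arc of $\Lambda_k$ meets $\Gamma'$, so $\Lambda_k$ consists of the $\lambda'$ alone.

For $k=1$ this says that the diagram of $\Lambda$ is a cycle. Hence $\lambda\mapsto h^k(\lambda')$ permutes $\Lambda$ for every $k$, and
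\[
\sum_\lambda\#(h^{-k}(\Gamma)\cap\lambda')=\sum_\lambda\Gamma\cdot\lambda\le\sum_\lambda\#(\Gamma'\cap\lambda').
\]
So no component of $h^{-k}(\Gamma)$ outside $\Gamma'$ meets $\Lambda_k$. Every curve of $\Gamma_k$ does meet $\Lambda_k$, so $\Gamma_k=\Gamma'$.
\end{proof}

\end{document}
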